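\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\WW}{\mathcal W}
\newcommand{\WL}{\mathcal W_\Lambda}
\newcommand{\FF}{\mathcal F}
\newcommand{\LO}{{\Lambda_\Omega}}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\textbf{A short existence proof for confined minimizers\\[1mm] of Willmore energy minus area}}\\[4mm]
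Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a new proof of Pozzetta's theorem on the minimization of the Willmore energy minus $\La$ times the area among closed surfaces lying in the closure of a bounded open set $\Om\subset\R^3$. Its main assertion is that for small $\La$ there is an embedded minimizer of class $C^{1,\al}\cap W^{2,2}$ which is smooth in $\Om$. We select a minimizing sequence of smooth surfaces that is bounded in $C^{1,\al}$, so that the minimizer is given by the Arzel\`a--Ascoli Theorem. The argument needs no graphical decomposition, no analysis of concentration points, no genus bound and no rigidity estimate for nearly round surfaces.
\end{abstract}

\noindent\textbf{MSC Codes:} 53A05, 49Q10, 49Q15.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\Si$ be a surface in $\R^3$, with second fundamental form $A$, area $|\Si|$, and mean curvature vector $H$ normalized to have length $1$ on the unit sphere. Its Willmore energy is
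\[
\WW(\Si):=\int_\Si|H|^2 .
\]
Unless we say otherwise, surfaces are nonempty, smooth, immersed, compact and without boundary, and they may be disconnected. Willmore showed that $\WW\ge4\pi$, with equality for round spheres (\cite{Wi}). The existence theory for constrained minimizers rests mostly on the ambient method of Simon (\cite{Si}) and on the parametric method of Rivi\`ere (\cite{Ri08}, \cite{Ri14}). Surfaces of given area confined in a ball were studied by M\"uller and R\"oger (\cite{MuRo}).

Fix a bounded open set $\Om\subset\R^3$ with boundary of class $C^2$. For $\La>0$, Pozzetta (\cite{Po}) considered
\[
\WL(\Si):=\WW(\Si)-\La|\Si|,\qquad C_\La:=\inf\{\WL(\Si):\Si\subset\bar\Om\},\qquad \LO:=\inf\{\La>0:C_\La=-\infty\}.
\]
Let $\ep_\Om$ be the supremum of the outer radii of the spherical shells contained in $\bar\Om$. Our purpose is to give a simpler proof of the main result of \cite{Po}, which is the following. The inclusion $\Om\subset B_{1/2}$ only fixes the scale.

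\begin{thmA}
Let $\Om\subset B_{1/2}$ be as above.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item We have $4\le\LO\le\ep_\Om^{-2}$. On $(0,\LO]$ the function $\La\mapsto C_\La$ is nonnegative, concave, continuous and strictly decreasing, and it tends to $4\pi$ as $\La\to0^+$. For $\La>\LO$ it equals $-\infty$.
\item For $\La\in(0,\LO)$, some minimizing sequence for $\WL$ converges as varifolds to an integer rectifiable varifold $V$ with generalized mean curvature in $L^2(\mu_V)$.
\item For all $\La>0$ below a threshold depending only on $\Om$, the sequence in {\normalfont(ii)} can be chosen so that $V$ is an embedded surface $\Si$ of class $C^{1,\al}\cap W^{2,2}$ with multiplicity one. It satisfies $\WL(\Si)=C_\La$, and $\Si\cap\Om$ is of class $C^\infty$.
\end{enumerate}
\end{thmA}

\noindent Along the way we recover the solution of the problem in the unit ball, also due to \cite{Po}.

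\begin{thmB}
Let $\Om=B_1$. For $0<\La\le1$ we have $C_\La=\WL(S^2)=4\pi(1-\La)$, and for $\La<1$ there is no other minimizer. For $\La>1$ we have $C_\La=-\infty$.
\end{thmB}

\noindent Section 1 contains three elementary lemmas. Section 2 deals with items (i), (ii) and with Theorem B. Section 3 proves item (iii), where the difficulty lies. The classical theorems that we quote are stated in the Appendix.

In \cite{Po} item (iii) is proved by Simon's method. An arbitrary minimizing sequence is decomposed into graphs and small exceptional discs, after its genus has been bounded, and the points where curvature concentrates are treated by a second argument. For a related problem with nearly minimal energy, Lamm and Metzger (\cite{LaMe}) avoid concentration points, but they use both the rigidity estimates of De Lellis and M\"uller (\cite{DeMu}) and Simon's decomposition.

We choose the minimizing sequence instead: we take smooth almost minimizers of $\WL+\tau\int|A|^4$ with $\tau\to0$. Each of them is an ordinary graph near every point, up to some largest scale $r$. A comparison argument bounds the $C^{1,\al}$ norm at scale $r$, independently of $r$ and $\tau$. If $r$ were too small, this bound and the monotonicity identity would make the surface almost flat at scale $r$, and $r$ would not be the largest scale.

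Several ingredients are borrowed. Superquadratic perturbations go back to Sacks and Uhlenbeck (\cite{SaUh}). For curvature energies, the use of the graph radius is due to Langer (\cite{La}). The closest technique to ours is that of Kuwert, Lamm and Li (\cite{KuLaLi}), who, for a fixed superquadratic functional, rescale at the graph radius and fill holes with an affine function and a cutoff. Hole filling is due to Widman (\cite{Wid}) and was applied to $\WW$ in \cite{Si}. The monotonicity identity is Simon's, and its case of near equality is exploited in \cite{LaSc}. What we add is an estimate that is uniform in $\tau$ and holds up to $\pa\Om$, together with the resulting lower bound for $r$.

\section{Basic Facts}

We write $B_s(p)$ for open balls of $\R^3$ and $D_s(z)$ for open discs of $\R^2$, and we omit the center when it is the origin. Recall the first variation formula
\begin{equation}\label{first}
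\int_\Si\dv_\Si Y=-2\int_\Si H\cdot Y .
\end{equation}
For $x\in\Si\setminus\{p\}$ we set
\[
Z_p(x):=\frac{(x-p)^\perp}{|x-p|^2},
\]
where $\perp$ is the projection on the normal line of $\Si$ at $x$. The next lemma is well known (\cite{LiYa}, \cite{Si}, \cite{MuRo}).

\begin{lemma}[Area Bound and Monotonicity Identity]\label{mono}
If $\Si\subset\bar B_R(q)$, then
\begin{equation}\label{area}
|\Si|\le R^2\,\WW(\Si),
\end{equation}
and equality forces $\Si\subset\pa B_R(q)$. If $p\in\Si$ has multiplicity $k$, then
\begin{equation}\label{identity}
\int_\Si|H+2Z_p|^2=\WW(\Si)-4\pi k .
\end{equation}
In particular $\WW(\Si)\ge4\pi$, and $\Si$ is connected and embedded if $\WW(\Si)<8\pi$.
\end{lemma}

\begin{proof}
With $Y=x-q$, \eqref{first} gives $|\Si|^2\le\WW(\Si)\int_\Si|x-q|^2$, and the first claim follows. Now let $p=0$ and $Y=x/\max(|x|,s)^2$. Then $\dv_\Si Y$ equals $2/s^2$ inside $B_s$ and $2|Z_0|^2$ outside. So for almost every $s$
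\[
\frac{4|\Si\cap B_s|}{s^2}+\int_{\Si\setminus B_s}\big(|H+2Z_0|^2-|H|^2\big)=-\frac4{s^2}\int_{\Si\cap B_s}H\cdot x .
\]
As $s\to0$ the first term tends to $4\pi k$ and the right hand side is $O(s)$.
\end{proof}

\noindent The regularity of $\pa\Om$ is used only through the following observation.

\begin{lemma}[Inward Direction]\label{inward}
There are $r_0\in(0,1]$ and $X\in C_c^\infty(\R^3;\R^3)$ with $|X|\le2$ such that
\[
B_t\big(x+tX(p)\big)\subset\Om\qquad\text{for all }x,p\in\bar\Om\text{ with }|x-p|\le2r_0\text{ and all }t\in(0,r_0].
\]
\end{lemma}

\begin{proof}
The signed distance $d$ from $\pa\Om$, taken positive in $\Om$, is $C^1$ near $\pa\Om$. Choose $X$ with $|X|\le2$ and $X\cdot\nabla d>1$ on $\pa\Om$. For small $r_0$ we have $X(p)\cdot\nabla d(y)\ge1$ whenever $|d(y)|\le5r_0$ and $|y-p|\le4r_0$. If $d(x)\le3r_0$, integration along the segment gives $d(x+tX(p))\ge t$. If $d(x)>3r_0$, the same holds because $d$ is $1$-Lipschitz.
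\end{proof}

\noindent An embedded surface is of class $C^1\cap W^{2,2}$ if it is locally the graph of a function of that class. In a local parametrization $f\in C^1\cap W^{2,2}$ with induced metric $g$, the integrand of $\WL$ is
\begin{equation}\label{integrand}
\Big(\tfrac14\big|(g^{ij}\pa_{ij}f)^\perp\big|^2-\La\Big)\sqrt{\det g}.
\end{equation}
Hence $\WL$ is defined for such surfaces, and it is continuous under $C^1\cap W^{2,2}$ convergence of the parametrizations.

\begin{lemma}[Approximation]\label{approx}
Every embedded surface $\Si\subset\bar\Om$ of class $C^1\cap W^{2,2}$ satisfies $\WL(\Si)\ge C_\La$.
\end{lemma}

\begin{proof}
Applying the diffeomorphism $x\mapsto x+tX(x)$ with $t>0$ small, we may assume $\Si\subset\Om$. Cover $\Si$ by open cylinders $Q_1,\dots,Q_m$ such that $\Si$ is a graph in a larger cylinder around each $\bar Q_i$. Replace the first graph function $u$ by $u+\chi(u_\ep-u)$, where $u_\ep$ is a mollification and $\chi$ is a cutoff equal to $1$ on the base of $Q_1$. This change is small in $C^1\cap W^{2,2}$, so the covering and graph properties persist, and we can repeat it in $Q_2,\dots,Q_m$. The new function is smooth wherever the old one was. Thus, if each $\ep$ is small enough, the compact set of nonsmooth points lies in $Q_{i+1}\cup\dots\cup Q_m$ after $i$ steps. We end with a smooth surface in $\Om$ whose energy is as close to $\WL(\Si)$ as we wish.
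\end{proof}

\section{The function $C_\La$ and compactness}

Here we prove items (i) and (ii) of Theorem A, and Theorem B. We put $C_0:=4\pi$, the infimum of $\WW$.

\begin{thm}[Behavior of $C_\La$]\label{infima}
If $\Om\subset B_R$, then $R^{-2}\le\LO\le\ep_\Om^{-2}$. For $\La>\LO$ we have $C_\La=-\infty$. For $\La\in[0,\LO]$ and $\Si\subset\bar\Om$,
\begin{equation}\label{coercive}
\WL(\Si)\ge\Big(1-\frac\La\LO\Big)\WW(\Si),\qquad 4\pi\Big(1-\frac\La\LO\Big)\le C_\La\le4\pi(1-\La\ep_\Om^2).
\end{equation}
On $[0,\LO]$ the function $C_\La$ is nonnegative, concave, continuous and strictly decreasing.
\end{thm}

\begin{proof}
Let $\lambda:=\inf\{\WW(\Si)/|\Si|:\Si\subset\bar\Om\}$. By \eqref{area}, $\lambda\ge R^{-2}$. Testing with round spheres gives $\lambda\le\ep_\Om^{-2}$ and the upper bound for $C_\La$. If $\La\le\lambda$, then $\WL\ge(1-\La/\lambda)\WW\ge4\pi(1-\La/\lambda)\ge0$. If $\La>\lambda$, some surface has negative energy, and the union of $k$ copies of it is an immersed surface whose energy tends to $-\infty$ with $k$. (The copies can be made distinct by pushing them into $\Om$ and translating them slightly.) Therefore $\LO=\lambda$ and \eqref{coercive} holds.

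As an infimum of affine functions, $C_\La$ is concave and upper semicontinuous on $[0,\LO]$. A finite concave function on a closed interval is also lower semicontinuous, so $C_\La$ is continuous. Finally, for $0\le a<b\le\LO$ we have $C_0>C_b$ by \eqref{coercive}, and hence $C_a\ge(1-\frac ab)C_0+\frac abC_b>C_b$.
\end{proof}

\begin{thm}[Compactness]\label{compact}
For $\La\in(0,\LO)$, every minimizing sequence $(\Si_n)$ has a subsequence converging to an integer rectifiable varifold $V$ with generalized mean curvature in $L^2(\mu_V)$.
\end{thm}

\begin{proof}
By \eqref{coercive} and \eqref{area}, $\WW(\Si_n)$ and $|\Si_n|$ are bounded. By \eqref{first} the first variations satisfy $|\de\Si_n(Y)|\le C\|Y\|_{L^2(\Si_n)}$ for all $Y\in C^1_c(\R^3;\R^3)$. So Theorem \ref{allard} gives an integer rectifiable limit $V$. The inequality passes to the limit, and the Riesz Representation Theorem provides the mean curvature in $L^2(\mu_V)$.
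\end{proof}

\begin{proof}[Proof of Theorem B]
Here $R=\ep_\Om=1$. Hence $\LO=1$, and \eqref{coercive} gives $C_\La=4\pi(1-\La)$ for $\La\le1$. If $\La<1$, the identity $\WL(\Si)=(1-\La)\WW(\Si)+\La(\WW(\Si)-|\Si|)$ shows that a minimizer has $\WW(\Si)=|\Si|=4\pi$. By Lemma \ref{mono} it is embedded and contained in $S^2$, so it is $S^2$.
\end{proof}

\section{Existence and regularity}

We turn to item (iii) of Theorem A. A connected embedded surface encloses a bounded region, and we denote its outer unit normal by $\nu$. The oscillation of $\nu$ will always be measured against the distance of $\R^3$, because this also excludes multiple sheets. We need three tools.

\begin{lemma}[Graph Representation]\label{graph}
Let $\Si$ be connected and embedded, with $0\in\Si$ and $|\nu-e_3|\le\frac12$ on $\Si\cap B_{3r}$. Then $\Si\cap(D_{2r}\times(-2r,2r))$ is the graph of a smooth function $u$ on $D_{2r}$, with $u(0)=0$ and $|Du|\le1$.
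\end{lemma}

\begin{proof}
The cylinder lies in $B_{3r}$, where $\nu\cdot e_3\ge\frac78$. A point moving upwards in the cylinder leaves the enclosed region each time it meets $\Si$, so it meets $\Si$ at most once. Thus the part of $\Si$ in the cylinder is a graph over an open set $U\ni0$, with $|Du|\le1$. If $D_\rho\subset U$ with $\rho<2r$, then $|u|\le\rho$ on $D_\rho$, and $\bar D_\rho\subset U$ because $\Si$ is closed. Hence $U=D_{2r}$.
\end{proof}

\begin{remark}[Convergence]\label{ascoli}
Suppose that connected embedded surfaces $\Si_n$ meet a fixed ball and satisfy $|\nu_n(x)-\nu_n(y)|\le L|x-y|^\al$ for all $x,y\in\Si_n$. Along a subsequence, the sets $\{(x,\nu_n(x)):x\in\Si_n\}$ converge locally in the Hausdorff sense. The limit is the graph of a H\"older map $\nu$ on a closed set $S\subset\R^3$. If $\Si_n\ni p_n\to p\in S$, then for large $n$ Lemma \ref{graph} applies to $\Si_n$ in a cylinder of fixed size with center $p_n$ and axis $\nu(p)$. The graph functions are bounded in $C^{1,\al}$. By the Arzel\`a--Ascoli Theorem, $S$ is a properly embedded, possibly noncompact, $C^{1,\al}$ surface with normal $\nu$, and near each point of $S$ the $\Si_n$ are single graphs converging to $S$ in $C^1$.
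\end{remark}

\begin{lemma}[Flatness at Small Scales]\label{flat}
Given $M>0$ and $\al\in(0,1)$, there is $\de\in(0,1)$ with the following property. Suppose that $\WW(\Si)\le4\pi+\de$, that $0<r\le\de\diam\Si$, and that
\begin{equation}\label{holder}
|\nu(x)-\nu(y)|\le M\Big(\frac{|x-y|}r\Big)^\al\qquad\text{for all }x,y\in\Si .
\end{equation}
Then $|\nu(x)-\nu(y)|\le\frac12$ for all $x,y\in\Si$ with $|x-y|<4r$.
\end{lemma}

\begin{proof}
Suppose not, and rescale the counterexamples to $r=1$. After translations, we have surfaces $\Si_n$ satisfying \eqref{holder} and points $0,y_n,q_n\in\Si_n$ with
\[
\WW(\Si_n)\to4\pi,\qquad|y_n|<4,\qquad|\nu_n(0)-\nu_n(y_n)|>\tfrac12,\qquad|q_n|\to\infty .
\]
Let $S$ be a limit as in Remark \ref{ascoli}. Its normal $\nu$ is not constant. Take $p\in S\setminus\{0\}$ and $\Si_n\ni p_n\to p$. Applying \eqref{identity} at $p_n$ and at $q_n$ gives
\[
\|Z_{p_n}-Z_{q_n}\|_{L^2(\Si_n)}\le\sqrt{\WW(\Si_n)-4\pi}\longrightarrow0 .
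\]
In graph coordinates near the origin, $Z_{p_n}\to Z_p$ and $Z_{q_n}\to0$ uniformly. Therefore $Z_p(0)=0$, that is, $p\cdot\nu(0)=0$. So $S$ lies in a plane. Being open and closed in that plane, it is the whole plane. Then the continuous normal $\nu$ is constant, a contradiction.
\end{proof}

\noindent The third tool supplies \eqref{holder}. For $\tau>0$ let
\[
\FF_\tau(\Si):=\WL(\Si)+\tau\int_\Si|A|^4,\qquad m_\tau:=\inf\{\FF_\tau(\Si):\Si\subset\bar\Om\}.
\]

\begin{prop}[Uniform Estimate]\label{estimate}
There are absolute constants $M>0$ and $\al\in(0,\frac14)$ with the following property. Let $0<\La\le\LO$ and $\tau>0$, and let $\Si\subset\bar\Om$ satisfy
\begin{equation}\label{hyp}
\FF_\tau(\Si)\le m_\tau+\tau,\qquad\WW(\Si)+\tau\int_\Si|A|^4<8\pi .
\end{equation}
Let $r\in(0,r_0]$ be such that
\begin{equation}\label{osc}
|\nu(x)-\nu(y)|\le\tfrac12\qquad\text{for all }x,y\in\Si\text{ with }|x-y|<3r .
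\end{equation}
Then \eqref{holder} holds, and
\begin{equation}\label{decay}
\int_{\Si\cap B_s(p)}|A|^2\le M\Big(\frac sr\Big)^{2\al}\qquad\text{for all }p\in\Si\text{ and }s\in(0,r].
\end{equation}
\end{prop}

\begin{proof}
In this proof $C$ denotes absolute constants. Since $\Om$ contains a ball of radius $r_0$, we have $\La r^2\le\LO\ep_\Om^2\le1$. Fix $p\in\Si$, choose coordinates with $p=0$ and $\nu(p)=e_3$, and let $u$ be given by Lemma \ref{graph}. On the graph of $u$,
\[
|A|\le|D^2u|\le C|A|,\qquad|a^{ij}\pa_{ij}u|=2|H|\sqrt{1+|Du|^2},\qquad\text{where }\ a^{ij}:=\de_{ij}-\frac{\pa_iu\,\pa_ju}{1+|Du|^2}.
\]
The matrix $(a^{ij}-\de_{ij})$ has Euclidean norm at most $\frac12$. For $v\in C_c^\infty(D_{2r})$, integration by parts gives $\|D^2v\|_{L^2}=\|\Delta v\|_{L^2}$, and so
\begin{equation}\label{hessian}
\|D^2v\|_{L^2}\le2\|a^{ij}\pa_{ij}v\|_{L^2}.
\end{equation}
Fix $\eta\in C_c^\infty(D_1;[0,1])$ with $\eta=1$ on $D_{1/2}$, write $\eta_s(z):=\eta(z/s)$, and set
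\[
\Phi(s):=\int_{D_s}\big(|D^2u|^2+\tau|D^2u|^4\big).
\]
For $v=\eta_{2r}u$ we have $|a^{ij}\pa_{ij}v|\le C(|H|+1/r)$. Hence \eqref{hessian} and \eqref{hyp} yield
\begin{equation}\label{start}
\Phi(r)\le C .
\end{equation}
We claim that
\begin{equation}\label{hole}
\Phi(s/2)\le C\Big(\Phi(s)-\Phi(s/2)+\frac sr\Big)\qquad\text{whenever }\ \frac\tau r\le s\le r .
\end{equation}
By \eqref{start} it suffices to prove this for $s\le\sigma r$, where $\sigma\le\frac16$ is a small absolute constant. Note that $\tau\le sr$ implies $\tau\le r^2$ and $\tau\le s/r$.

\medskip\noindent\emph{Step 1: flattening a disc.} Let $N:=D_s\setminus D_{s/2}$, and let $\ell$ be the affine function for which $u-\ell$ and $D(u-\ell)$ have mean zero on $N$. Put
\[
v:=\eta_s(u-\ell),\qquad w:=u-v .
\]
Then $w=\ell$ on $D_{s/2}$ and $w=u$ outside $D_s$. The function $u-\ell$ is $2$-Lipschitz and vanishes somewhere in $N$, so $|u-\ell|\le4s$ on $D_s$. Thus $|w|\le5s$ on $D_s$, and $|Dw|\le C$. Two applications of the Poincar\'e inequality on $N$ give
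\begin{equation}\label{poincare}
\int_N\big(|D^2v|^q+|D^2w|^q\big)\le C\int_N|D^2u|^q,\qquad q=2,4 .
\end{equation}

\medskip\noindent\emph{Step 2: restoring the confinement.} The graph of $w$ may leave $\bar\Om$, so we consider
\[
f_t(z):=(z,w(z))+t\,\eta_r(z)X(p),\qquad z\in D_r,\quad0\le t\le6s .
\]
The image of $f_{6s}$ lies in $\bar\Om$ by Lemma \ref{inward}. Indeed, on $D_s$ we have $\eta_r=1$ and $|(z,w(z))|<6s$, so $f_{6s}(z)\in B_{6s}(p+6sX(p))$. Outside $D_s$ we have $f_{6s}(z)=x+t'X(p)$ with $x\in\Si\cap B_{2r}(p)$ and $0\le t'\le r_0$.

Since $|Df_t-Df_0|\le C\sigma$, for small $\sigma$ all the $Df_t$ stay in a fixed compact set of matrices of rank two. Replacing the graph of $u$ over $D_r$ by $f_t$ therefore gives a smooth immersed surface $\Si^t$. The integrand of $\FF_\tau$ has the form $P_2+\tau P_4-\La P_0$, where $P_k$ is a homogeneous polynomial of degree $k$ in $D^2f_t$ whose coefficients are smooth functions of $Df_t$. From
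\[
|\pa_tDf_t|\le C/r,\qquad|\pa_tD^2f_t|\le C/r^2,\qquad|D^2f_t|\le|D^2w|+C/r
\]
we get $|\pa_tP_k|\le Cr^{-1}(|D^2w|+r^{-1})^k$. Using \eqref{start}, \eqref{poincare}, $\tau\le r^2$ and $\La r^2\le1$, we obtain
\begin{equation}\label{cost}
\FF_\tau(\Si^{6s})-\FF_\tau(\Si^0)\le C\frac sr\int_{D_r}\Big(|D^2w|^2+\tau|D^2w|^4+\frac1{r^2}+\frac\tau{r^4}+\La\Big)\le C\frac sr .
\end{equation}

\medskip\noindent\emph{Step 3: comparison.} Since $\Si^{6s}\subset\bar\Om$ and $\tau\le s/r$, \eqref{hyp} and \eqref{cost} give $\FF_\tau(\Si)\le\FF_\tau(\Si^0)+Cs/r$. The surfaces $\Si$ and $\Si^0$ differ only over $D_s$, where their area terms are at most $C\La s^2\le Cs/r$. Moreover $\Si^0$ is flat over $D_{s/2}$. So by \eqref{poincare}
\[
\int_{D_s}\big(|H|^2+\tau|D^2u|^4\big)\le C\Big(\Phi(s)-\Phi(s/2)+\frac sr\Big).
\]
On $D_{s/2}$ we have $D^2v=D^2u$, so \eqref{hessian} and \eqref{poincare} give
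\[
\int_{D_{s/2}}|D^2u|^2\le C\int_{D_{s/2}}|H|^2+C\int_N|D^2u|^2 .
\]
These two inequalities prove \eqref{hole}.

\medskip\noindent\emph{Step 4: iteration.} We may take $C\ge3$ in \eqref{hole}. Let $\gamma:=C/(C+1)\in[\frac34,1)$, and define $\al\in(0,\frac14)$ by $\gamma=4^{-\al}$. Then \eqref{hole} gives $\Phi(s/2)\le\gamma\Phi(s)+s/r$. Hence the increasing function $\Psi(s):=\Phi(s)+4s/r$ satisfies $\Psi(s/2)\le\gamma\Psi(s)$ for $\tau/r\le s\le r$. Iterating from \eqref{start}, we find in this range
\begin{equation}\label{growth}
\int_{D_s}|D^2u|^2\le C\Big(\frac sr\Big)^{2\al}.
\end{equation}
The remaining radii $s\le\min(r,\tau/r)$ are controlled by the quartic term. By the Cauchy--Schwarz inequality and \eqref{start},
\[
\int_{D_s}|D^2u|^2\le\Big(\pi s^2\int_{D_r}|D^2u|^4\Big)^{1/2}\le\frac{Cs}{\sqrt\tau}\le C\Big(\frac sr\Big)^{1/2}.
\]
So \eqref{growth} holds for all $s\le r$. As $p$ was arbitrary, \eqref{decay} follows.

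Finally, let $z\in D_r$ and $s\le r/2$. The graph of $u$ over $D_s(z)$ lies in $B_{2s}((z,u(z)))$, so \eqref{decay} gives $\int_{D_s(z)}|D^2u|^2\le C(s/r)^{2\al}$. Lemma \ref{morrey}, applied to $Du$, yields \eqref{holder} for $x=p$ and $|y-p|<r$. For $|x-y|\ge r$, \eqref{holder} holds as soon as $M\ge2$.
\end{proof}

\noindent We can now prove item (iii), with a threshold proportional to $\LO$.

\begin{thm}[Regular Minimizers]\label{main}
There is an absolute constant $c\in(0,1)$ such that, for $0<\La\le c\LO$, some minimizing sequence for $\WL$ converges in $C^1$, with multiplicity one, to an embedded surface $\Si\subset\bar\Om$ of class $C^{1,\al}\cap W^{2,2}$. In particular it converges to $\Si$ as varifolds. Moreover $\WL(\Si)=C_\La$, and $\Si\cap\Om$ is of class $C^\infty$.
\end{thm}

\begin{proof}
Take $M,\al$ from Proposition \ref{estimate}, then $\de$ from Lemma \ref{flat}, and set $c:=\de/(4\pi+\de)$. From now on the constants $C$ need not be absolute.

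\medskip\noindent\emph{Step 1: the minimizing sequence.} Let $\tau_n\to0^+$, and choose smooth surfaces $\Si_n\subset\bar\Om$ with $\FF_{\tau_n}(\Si_n)\le m_{\tau_n}+\tau_n$. We have $\FF_\tau\ge\WL$, and $\FF_\tau\to\WL$ on each fixed surface as $\tau\to0$. Hence $\FF_{\tau_n}(\Si_n)\to C_\La$, and $(\Si_n)$ is minimizing for $\WL$. Since $C_\La<4\pi$, for large $n$ we get from \eqref{coercive}
\[
\WW(\Si_n)+\tau_n\int_{\Si_n}|A|^4\le\frac{\FF_{\tau_n}(\Si_n)}{1-c}<4\pi+\de .
\]
So $\Si_n$ is connected and embedded, and it satisfies \eqref{hyp}. The diameters stay away from zero, because by \eqref{area}
\[
8\pi\La(\diam\Si_n)^2\ge\La|\Si_n|\ge4\pi-\WL(\Si_n)\longrightarrow4\pi-C_\La>0 .
\]
As $\nu_n$ is uniformly continuous, there is a largest $r_n\in(0,r_0]$ for which $\Si_n$ satisfies \eqref{osc}. Proposition \ref{estimate} gives \eqref{holder} and \eqref{decay} with $r=r_n$. We must have
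\[
r_n\ge\min\{r_0,\ \de\diam\Si_n\},
\]
for otherwise Lemma \ref{flat} would allow us to increase $r_n$. Thus \eqref{holder} and \eqref{decay} hold for all large $n$ with one fixed $r>0$.

\medskip\noindent\emph{Step 2: the limit.} By Remark \ref{ascoli}, a subsequence converges in $C^1$, with multiplicity one, to a compact embedded $C^{1,\al}$ surface $\Si\subset\bar\Om$. By \eqref{decay} the local graph functions also converge weakly in $W^{2,2}$. In a graph, $H$ is linear in $D^2u$ with coefficients continuous in $Du$, so the mean curvatures converge weakly in $L^2$. The area elements converge uniformly. Weak lower semicontinuity and a partition of unity give $\WL(\Si)\le C_\La$ and
\begin{equation}\label{Hdecay}
\int_{\Si\cap B_s(p)}|H|^2\le Cs^{2\al}\qquad\text{for all }p\in\Si,\ s>0 .
\end{equation}
By Lemma \ref{approx}, $\WL(\Si)=C_\La$, and $\Si$ minimizes $\WL$ among embedded $C^1\cap W^{2,2}$ surfaces in $\bar\Om$.

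\medskip\noindent\emph{Step 3: the equation.} Near a point of $\Si\cap\Om$, Theorem \ref{isothermal} gives a conformal $C^{1,\al}$ parametrization $f$ of $\Si$ on a disc $D$ of diameter at most $1$. We shrink $D$ whenever convenient, and we write $H$ for $H\circ f$. In these coordinates \eqref{first} becomes
\begin{equation}\label{eqf}
\Delta f=|Df|^2H
\end{equation}
in the sense of distributions, so $f\in W^{2,2}$. For $\varphi\in C_c^\infty(D;\R^3)$ and small $|t|$, the map $f+t\varphi$ defines an embedded $C^1\cap W^{2,2}$ competitor in $\bar\Om$. We differentiate \eqref{integrand} at $t=0$, where $g^{ij}\sqrt{\det g}=\de_{ij}$, and obtain $\int_D(H\cdot\Delta\varphi+G\cdot D\varphi)=0$. Here $G=G(Df,D^2f)$ is the derivative of \eqref{integrand} with respect to $Df$, and it is a smooth function of its arguments. Since \eqref{integrand} equals $(|H|^2-\La)\sqrt{\det g}$ and $H$ is linear in $D^2f$, we have
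\begin{equation}\label{eqH}
\Delta H=\dv G,\qquad|G|\le C(1+|H||D^2f|).
\end{equation}

\medskip\noindent\emph{Step 4: smoothness.} We first show that $H\in L^{2+\al}$, by an elementary case of the potential estimates of \cite{Ad}. Extend $G$ by zero outside $D$, and for $k\ge0$ let $G_k(z):=\int_{D_{2^{-k}}(z)}|G|$. By \eqref{Hdecay} and the Cauchy--Schwarz inequality, $\|G_k\|_{L^\infty(D)}\le C2^{-k\al}$. By Fubini's Theorem, $\|G_k\|_{L^1(D)}\le C2^{-2k}$. For $q=2+\al$ it follows that
\[
\|2^kG_k\|_{L^q(D)}^q\le C\,2^{kq}\,2^{-k\al(q-1)}\,2^{-2k}=C\,2^{-k\al^2}.
\]
Let $\Gamma(z):=\frac1{2\pi}\log|z|$. On $D$ we have $|\dv(\Gamma*G)|\le C\sum_k2^kG_k\in L^q(D)$. By \eqref{eqH} the function $H-\dv(\Gamma*G)$ is harmonic, so $H\in L^q_{loc}$.

The rest follows from Theorem \ref{linear}, with all spaces understood locally. Suppose $H\in L^q$ with $2<q<4$. Then \eqref{eqf} gives $f\in W^{2,q}$, so $G\in L^{q/2}$, and \eqref{eqH} gives $H\in W^{1,q/2}\subset L^{2q/(4-q)}$. This step doubles $\frac12-\frac1q$, so by repeating it we get $H\in L^q$ for every $q<\infty$. Then $G\in L^q$ and $H\in W^{1,q}$ for every $q<\infty$. Hence $H\in C^{0,\al}$ and $f\in C^{2,\al}$. Finally, for $k\ge2$,
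\[
f\in C^{k,\al}\ \Longrightarrow\ G\in C^{k-2,\al}\ \Longrightarrow\ H\in C^{k-1,\al}\ \Longrightarrow\ f\in C^{k+1,\al}.
\]
Therefore $f$ is smooth.
\end{proof}

\noindent Theorems \ref{infima}, \ref{compact} and \ref{main} together prove Theorem A. We add two comments.

\begin{remark}[The threshold]
Since $\LO\ge4$ for $\Om\subset B_{1/2}$, the interval $(0,4c]$ works for all such domains at once. The constant $c$ comes from the compactness argument in Lemma \ref{flat} and is not explicit. We do not compare it with the threshold used inside the proof in \cite{Po}, which is expressed through the areas of minimizing sequences.
\end{remark}

\begin{remark}[Contact points]
The minimizer is in fact of class $W^{2,q}$ for all $q<\infty$, so item (iii) holds with every $\al\in(0,1)$. To see this, take $f$ as in Step 3 near a point $p\in\Si\cap\pa\Om$, and fix $\chi\in C_c^\infty(D;[0,1])$ equal to $1$ on a smaller disc $D'$. If $\varphi\in C_c^\infty(D';\R^3)$ and $|\varphi|<1$, then by Lemma \ref{inward} the maps $f+t(\chi X(p)\pm\varphi)$ take values in $\bar\Om$ for small $t>0$. So the first variation along $\varphi$ is bounded in absolute value by the first variation along $\chi X(p)$. This means that $\Delta H-\dv G$ is a finite measure on $D'$. The convolution of this measure with $\Gamma$ lies in every $L^q_{loc}$ with $q<\infty$, and Step 4 still gives $H\in L^q$ and $f\in W^{2,q}$ for all such $q$.
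\end{remark}

\appendix
\section{Appendix}

We state the classical results quoted above. The first is needed only for item (ii), and the last two only after the minimizer has been constructed.

\begin{thm}[Compactness of Integer Varifolds, \cite{Al}]\label{allard}
Let $V_n$ be integer rectifiable $2$-varifolds supported in a fixed compact subset of $\R^3$, with $\sup_n\big(\mu_{V_n}(\R^3)+\|\de V_n\|(\R^3)\big)<\infty$. Then a subsequence converges as varifolds to an integer rectifiable varifold.
\end{thm}

\begin{lemma}[Morrey's Growth Lemma, \cite{GiMa}]\label{morrey}
Let $\al\in(0,1)$, and let $h\in C^1(D_{2r})$ satisfy $\int_{D_s(z)}|Dh|^2\le K^2(s/r)^{2\al}$ for all $z\in D_r$ and $s\le r/2$. Then $|h(z)-h(z')|\le C(\al)K(|z-z'|/r)^\al$ for all $z,z'\in D_r$.
\end{lemma}

\begin{thm}[Korn--Lichtenstein, \cite{Ch}]\label{isothermal}
Let $g$ be a Riemannian metric of class $C^{0,\al}$, $0<\al<1$, on an open subset of $\R^2$. Every point has a neighborhood which is the image of a disc under a $C^{1,\al}$ diffeomorphism $\psi$ such that $\psi^*g$ is conformal to the Euclidean metric.
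\end{thm}

\begin{thm}[Interior Regularity for the Laplacian, \cite{GiMa}]\label{linear}
Let $1<q<\infty$, $0<\al<1$ and $k\ge0$. Let $h\in L^1_{loc}$ on an open subset of $\R^2$, and understand equations in the sense of distributions.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $\Delta h\in L^q_{loc}$, then $h\in W^{2,q}_{loc}$. If $\Delta h\in C^{k,\al}_{loc}$, then $h\in C^{k+2,\al}_{loc}$.
\item Let $\Delta h=\dv G$. If $G\in L^q_{loc}$, then $h\in W^{1,q}_{loc}$. If $G\in C^{k,\al}_{loc}$, then $h\in C^{k+1,\al}_{loc}$.
\end{enumerate}
\end{thm}

\end{document}
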